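\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}

\title[Disjoint data and first arrival times]{Disjoint data inverse problem with a spectral bound: a short proof by first arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lassas, Nursultanov, Oksanen and Ylinen proved that a closed Riemannian manifold is determined by the waves generated in an open set $\cS$ and recorded in an open set $\cR$, provided that the $L^2(\cS)$-norms of the normalized eigenfunctions are bounded away from zero. We give a short proof of their theorem. If two such manifolds have the same data, then every free wave on one of them agrees on $\cR$ with a free wave on the other. The first arrival times of these waves give an inequality between distance functions. Applied once in each direction, the inequality becomes an equality and defines the isometry. Apart from textbook material, the proof uses only Tataru's unique continuation theorem.
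\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold, by which we mean a smooth, connected, compact one without boundary. All functions below are real-valued. Given a source $f$, write $u^f$ for the solution of
\begin{equation*}
\begin{cases}
(\partial_t^2-\Delta_g)u=f & \text{in } (0,\infty)\times M,\\
u|_{t=0}=\partial_tu|_{t=0}=0 & \text{in } M,
\end{cases}
\end{equation*}
where $\Delta_g$ is the Laplace--Beltrami operator. If sources can be placed in an open set $\cS$ and receivers in an open set $\cR$, the available measurements form the source-to-solution operator
\begin{equation*}
\Lambda_{\cS,\cR}f=u^f|_{(0,\infty)\times\cR},\qquad f\in C_0^\infty((0,\infty)\times\cS).
\end{equation*}
The disjoint data inverse problem asks whether this operator determines $(M,g)$ when $\cS$ and $\cR$ are allowed to lie far apart.

Questions of this type were first studied for measurements on a boundary. When sources and receivers occupy the same set, they are answered by the boundary control method of Belishev and Kurylev \cite{Belishev,BK}, together with Tataru's unique continuation theorem \cite{Tataru}; see the monograph \cite{KKL}. Lassas and Oksanen \cite{LO} treated disjoint parts of the boundary under a lower bound for the normal derivatives of eigenfunctions.

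For interior measurements, the case $\cS=\cR$ is due to Helin, Lassas, Oksanen and Saksala \cite{HLOS}. Lassas, Nursultanov, Oksanen and Ylinen \cite{LNOY} proved uniqueness for arbitrary $\cS$ and $\cR$ under the spectral bound stated below. Recently Ylinen \cite{Ylinen} strengthened their theorem in several ways. In particular, he allowed the bound to deteriorate subexponentially with the frequency. He also showed that uniqueness can fail if no bound is imposed.

\subsection{Main result}
The set $\cS$ satisfies the spectral bound condition if there is $C_0>0$ such that
\begin{equation}\label{C}
\tag{C}\|\phi\|_{L^2(M)}\le C_0\|\phi\|_{L^2(\cS)}\qquad\text{for every eigenfunction $\phi$ of $\Delta_g$}.
\end{equation}
For example, on a surface with Anosov geodesic flow every non-empty open set has this property \cite{DJN}. Other sufficient conditions are collected in \cite[Section 2]{LNOY}. Our purpose is to give a simpler proof of the following result.

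\begin{theorem}[{\cite[Theorem 1.1]{LNOY}}]\label{main}
For $i=1,2$, let $(M_i,g_i)$ be a closed Riemannian manifold, and let $\cS_i,\cR_i\subset M_i$ be non-empty open sets, with $\cS_i$ satisfying \eqref{C}. Suppose that $\Phi:\cS_1\to\cS_2$ and $\Psi:\cR_1\to\cR_2$ are Riemannian isometries and that
\begin{equation}\label{data}
\Lambda_{\cS_1,\cR_1}f=\Psi^*\Lambda_{\cS_2,\cR_2}\Phi_*f,\qquad f\in C_0^\infty((0,\infty)\times\cS_1).
\end{equation}
Then $\Psi$ extends to a Riemannian isometry of $(M_1,g_1)$ onto $(M_2,g_2)$.
\end{theorem}

In \cite{LNOY} the boundaries $\partial\cR_i$ are taken to be smooth, and $\Phi$, $\Psi$ are defined up to the boundary. We need neither assumption.

\subsection{Outline of the paper}
In Section \ref{sec_transfer} we use \eqref{C} and \eqref{data} to show that for each initial state $v$ on one manifold there is an initial state $w$ on the other that produces the same wave on the receiver set. In Section \ref{sec_support} we deduce that every receiver is equally far from $\supp v$ and from $\supp w$. Section \ref{sec_rec} contains the main point. When $\supp v$ shrinks to a point $x$, we do not know that $\supp w$ shrinks too, and we do not try to prove it. We keep only a point of $\supp w$ nearest to one fixed receiver. In the limit, its distance function touches that of $x$ from above. Going back to the first manifold in the same way, we must return to $x$, and so the two distance functions are equal.

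The earlier proofs reach the distance functions through inclusions between domains of influence. In \cite{LNOY} this takes Blagovestchenskii's identity, approximate controllability, tests for boundedness and for weak convergence of sequences of waves, and the recovery of the cut distance from $\partial\cR$. The construction of the manifold is then quoted from \cite{KKL}. In \cite{Ylinen}, waves are paired with elements of spectrally weighted spaces, and the ball-inclusion argument of \cite{HLOS} is applied. The proof below needs none of these steps. Like the boundary control method, it relies on Tataru's theorem.

Several ingredients are not ours. Spectral information is extracted from the data in \cite{LO,LNOY}, and Lemma \ref{projections} is contained in \cite[Section 2]{Ylinen}, where the eigenspaces of the two manifolds are also matched. Proposition \ref{transfer} combines such a matching with the usual duality between observation and control \cite{DR}. Distances are read from the first arrivals of waves that are known to come from point sources in \cite{LS,ISTU}. The pointwise order of distance functions was used by Oksanen \cite{Oksanen}, who identified the boundary distance functions as maximal elements under a geometric condition. Finally, the shortcut argument in Lemma \ref{touch} is standard, and it is known that the distance functions determine the metric \cite{KKL,HLOS}. We include a proof of this last step so that no result on inverse problems has to be quoted.

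\section{Spectral bound: transfer of free waves}\label{sec_transfer}

The aim of this section is to show that the two manifolds display the same free waves on the receiver set.

For $\omega\ge0$, let $P_\omega$ be the orthogonal projection of $L^2(M)$ onto the finite-dimensional space $E_\omega=\ker(\Delta_g+\omega^2)$. It is zero outside a discrete set of frequencies $\omega$. The free wave with initial state $v\in L^2(M)$ and zero initial velocity is
\begin{equation}\label{free}
W(t)v=\sum_\omega\cos(\omega t)P_\omega v,\qquad t\in\mathbb R.
\end{equation}
The series converges in $L^2(M)$, uniformly in $t$.

From now on the hypotheses of Theorem \ref{main} are in force; note that they are symmetric in $M_1$ and $M_2$. An index $i$ marks the objects belonging to $M_i$. We use $\Psi$ to identify $\cR_1$ and $\cR_2$ with a single Riemannian manifold $\cR$. Separately, we use $\Phi$ to identify $L^2(\cS_1)$ and $L^2(\cS_2)$ with a single Hilbert space $L^2(\cS)$, whose elements are extended by zero to either manifold.

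\subsection{Spectral projections}
We first split the data into frequencies.

\begin{lemma}\label{projections}
If $h\in L^2(\cS)$ and $\omega\ge0$, then $P^1_\omega h=P^2_\omega h$ on $\cR$.
\end{lemma}

\begin{proof}
By density we may take $h\in C_0^\infty(\cS)$. For $f(t,x)=a(t)h(x)$ with $a\in C_0^\infty((0,\infty))$, Duhamel's formula reads
\begin{equation*}
\partial_tu_i^f(t,\cdot)=\int_0^ta(s)W_i(t-s)h\,ds.
\end{equation*}
By \eqref{data}, the restriction of this function to $\cR$ does not depend on $i$. Since $a$ is arbitrary, and $W_i(t)h$ is continuous and even in $t$, we get
\begin{equation}\label{same_W}
W_1(t)h=W_2(t)h\quad\text{on }\cR,\qquad t\in\mathbb R.
\end{equation}
Averaging \eqref{free} term by term gives
\begin{equation*}
\lim_{T\to\infty}\frac1T\int_0^T\cos(\omega t)W_i(t)h\,dt=c_\omega P^i_\omega h,
\end{equation*}
where $c_0=1$ and $c_\omega=1/2$ for $\omega>0$. The claim now follows from \eqref{same_W}.
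\end{proof}

\subsection{Transfer of free waves}
The next proposition is the only place where \eqref{C} enters.

\begin{proposition}\label{transfer}
For every $v\in L^2(M_1)$ there is $w\in L^2(M_2)$ such that
\begin{equation}\label{same_wave}
W_1(t)v=W_2(t)w\quad\text{on }\cR,\qquad t\in\mathbb R.
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega$ run over the frequencies of $M_1$. Define $G_\omega:E^1_\omega\to E^1_\omega$ by $G_\omega\phi=P^1_\omega(1_{\cS_1}\phi)$, where $1_{\cS_1}$ is the indicator function. Condition \eqref{C} says that
\begin{equation*}
(G_\omega\phi,\phi)_{L^2(M_1)}=\|\phi\|^2_{L^2(\cS_1)}\ge C_0^{-2}\|\phi\|_{L^2(M_1)}^2,
\end{equation*}
so $G_\omega$ is invertible and $\|G_\omega^{-1}\|\le C_0^2$. Hence $h_\omega=1_{\cS_1}G_\omega^{-1}P^1_\omega v$ satisfies
\begin{equation*}
P^1_\omega h_\omega=P^1_\omega v,\qquad \|h_\omega\|_{L^2(\cS)}\le C_0^2\|P^1_\omega v\|_{L^2(M_1)}.
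\end{equation*}
Set $w=\sum_\omega P^2_\omega h_\omega$. The terms are mutually orthogonal and their norms are square summable, so $w\in L^2(M_2)$. By Lemma \ref{projections}, on $\cR$ we have
\begin{equation*}
W_2(t)w=\sum_\omega\cos(\omega t)P^2_\omega h_\omega=\sum_\omega\cos(\omega t)P^1_\omega h_\omega=W_1(t)v.\qedhere
\end{equation*}
\end{proof}

\section{Testing the distance to the support}\label{sec_support}

Here we recall why a free wave first reaches a point exactly at the time equal to its distance from the support of the initial state. Let $d$ be the distance on a closed manifold $(M,g)$, with $d(y,\emptyset)=\infty$, and let $B(y,\varepsilon)$ denote an open ball. The wave cannot arrive earlier because of the finite speed of propagation:
\begin{equation}\label{speed}
\supp W(t)v\subset\{x\in M: d(x,\supp v)\le|t|\},\qquad v\in L^2(M).
\end{equation}
It cannot arrive later because of unique continuation, which we use in its standard global form; see also \cite{KKL,HLOS}.

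\begin{theorem}[Tataru \cite{Tataru}]\label{tataru}
Let $\Gamma\subset M$ be a non-empty open set and let $T>0$. If $u\in C^\infty(\mathbb R\times M)$ satisfies $(\partial_t^2-\Delta_g)u=0$ and vanishes on $(-T,T)\times\Gamma$, then $u(t,x)=0$ whenever $|t|+d(x,\Gamma)<T$.
\end{theorem}

\begin{lemma}\label{arrival}
For $v\in L^2(M)$, $y\in M$ and $T>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $d(y,\supp v)>T$;
\item[(ii)] the wave $u(t,\cdot)=W(t)v$ vanishes in a neighbourhood of $[-T,T]\times\{y\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{speed}, (i) implies (ii). If (ii) holds, then $u=0$ on $(-T-2\varepsilon,T+2\varepsilon)\times B(y,\varepsilon)$ for some $\varepsilon>0$. Convolve $u$ in time with an even mollifier $\rho$ supported in $(-\varepsilon,\varepsilon)$. The result,
\begin{equation*}
u_\rho(t,\cdot)=\sum_\omega\widehat\rho(\omega)\cos(\omega t)P_\omega v,
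\end{equation*}
solves the wave equation, and it is smooth because $\widehat\rho$ decreases rapidly. It vanishes on $(-T-\varepsilon,T+\varepsilon)\times B(y,\varepsilon)$, so Theorem \ref{tataru} gives $u_\rho(0,\cdot)=0$ on $B(y,T+\varepsilon)$. As the support of $\rho$ shrinks to the origin, $u_\rho(0,\cdot)\to v$ in $L^2(M)$. Thus $v=0$ on $B(y,T+\varepsilon)$, and (i) follows.
\end{proof}

For $y\in\cR$, property (ii) involves only the restriction of the wave to $\mathbb R\times\cR$. Therefore any $v$ and $w$ related by \eqref{same_wave} satisfy
\begin{equation}\label{same_dist}
d_1(y,\supp v)=d_2(y,\supp w),\qquad y\in\cR.
\end{equation}

\section{Reconstruction of the manifold}\label{sec_rec}

The rest of the proof is geometry. To a point $x\in M_i$ we attach its distance function
\begin{equation*}
r_x:\cR\to[0,\infty),\qquad r_x(y)=d_i(y,x).
\end{equation*}
We will see that both manifolds yield the same family of functions, and that the resulting correspondence of points is an isometry.

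\subsection{From free waves to an inequality between distance functions}
We apply \eqref{same_dist} to states supported near a point.

\begin{lemma}\label{above}
For every $x\in M_1$ and $p\in\cR$ there is $z\in M_2$ such that $r_x\le r_z$ on $\cR$ and $r_x(p)=r_z(p)$. The same holds with $M_1$ and $M_2$ interchanged.
\end{lemma}

\begin{proof}
For $k\ge1$, take a non-zero $v_k\in L^2(M_1)$ supported in $B(x,1/k)$, and let $w_k$ be given by Proposition \ref{transfer}. By \eqref{same_dist},
\begin{equation*}
|d_2(y,\supp w_k)-r_x(y)|\le 1/k,\qquad y\in\cR.
\end{equation*}
In particular, the compact set $\supp w_k$ is non-empty. Let $z_k$ be one of its points nearest to $p$. Then
\begin{equation*}
r_{z_k}\ge r_x-1/k\quad\text{on }\cR,\qquad r_{z_k}(p)\le r_x(p)+1/k.
\end{equation*}
As $M_2$ is compact, a subsequence of $(z_k)$ converges, and its limit is the required point. The last assertion follows by symmetry.
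\end{proof}

\subsection{Recovery of the distance functions}
When two distance functions touch, the corresponding points are reached by geodesics with the same initial vector. We allow the points to lie on the same manifold or on different ones.

\begin{lemma}\label{touch}
Let $i,j\in\{1,2\}$, $x\in M_i$, $z\in M_j$ and $p\in\cR$. Suppose that $r_x\le r_z$ on $\cR$ and $r_x(p)=r_z(p)$. If $\xi\in T_p\cR$ satisfies $z=\exp^j_p\xi$ and $|\xi|=r_z(p)$, then $x=\exp^i_p\xi$. In particular, if $i=j$, then $x=z$.
\end{lemma}

\begin{proof}
If $\xi=0$, then $r_x(p)=0$ and $x=p$. Let $\xi\ne0$. Since $\cR$ is open and the two metrics agree on it, there is $\tau\in(0,1)$ such that the geodesics $\exp^i_p(t\xi)$ and $\exp^j_p(t\xi)$ stay in $\cR$ and coincide for $0\le t\le\tau$. At their common point $y=\exp^j_p(\tau\xi)$ we have
\begin{equation*}
d_i(y,x)\le d_j(y,z)\le(1-\tau)|\xi|.
\end{equation*}
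In $M_i$, follow the geodesic from $p$ to $y$, and then a shortest path from $y$ to $x$. The total length is at most $|\xi|=d_i(p,x)$. This path is therefore minimizing, so it is an unbroken geodesic of length $|\xi|$. It starts in the direction of $\xi$, whence $x=\exp^i_p\xi$.

The last assertion follows because a vector $\xi$ as in the statement always exists, by the Hopf--Rinow theorem.
\end{proof}

\begin{proposition}\label{bijection}
There is a bijection $F:M_1\to M_2$ such that $r_{F(x)}=r_x$ for all $x\in M_1$.
\end{proposition}

\begin{proof}
Fix $p\in\cR$ and let $x\in M_1$. Using Lemma \ref{above} once in each direction, we find $z\in M_2$ and then $x'\in M_1$ with
\begin{equation*}
r_x\le r_z\le r_{x'}\quad\text{on }\cR,\qquad r_x(p)=r_z(p)=r_{x'}(p).
\end{equation*}
Lemma \ref{touch} gives $x=x'$, and hence $r_x=r_z$. By symmetry, the families $\{r_x:x\in M_1\}$ and $\{r_z:z\in M_2\}$ coincide. On each manifold, distinct points have distinct distance functions, again by Lemma \ref{touch}.
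\end{proof}

\subsection{Recovery of the metric}
It remains to check that $F$ is an isometry. We use the following textbook facts on the cut locus $\Cut(x)$ of a point $x\in M_1$; see \cite[Chapter 13]{doCarmo} and \cite[Chapter 10]{Lee}. It is a closed set of measure zero, and $y\in\Cut(x)$ if and only if $x\in\Cut(y)$. Moreover, $\exp^1_x$ maps an open set $D_x\subset T_xM_1$ diffeomorphically onto $M_1\setminus\Cut(x)$, and $d_1(x,\exp^1_x\eta)=|\eta|$ for $\eta\in D_x$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $r_{F(x)}=r_x$ for all $x$, Lemma \ref{touch} with $i=2$ and $j=1$ shows that
\begin{equation}\label{exp}
F(\exp^1_p\xi)=\exp^2_p\xi\qquad\text{whenever }p\in\cR\text{ and }d_1(p,\exp^1_p\xi)=|\xi|.
\end{equation}
Taking $\xi=0$, we see that $F$ extends $\Psi$.

Let $x\in M_1$ and choose $p\in\cR\setminus\Cut(x)$. By \eqref{exp}, we have $F=\exp^2_p\circ(\exp^1_p|_{D_p})^{-1}$ on $M_1\setminus\Cut(p)$, which is a neighbourhood of $x$. Thus $F$ is smooth.

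Next, let $\eta$ belong to the non-empty open set $U=\{\eta\in D_x:\exp^1_x\eta\in\cR\}$. Then
\begin{equation*}
\gamma(t)=\exp^1_x((1-t)\eta),\qquad 0\le t\le1,
\end{equation*}
is a minimizing geodesic from a point of $\cR$ to $x$. Applying \eqref{exp} to its initial segments, we find that $F\circ\gamma$ is a geodesic with the same speed as $\gamma$. At $t=1$ this means that $|dF_x\eta|_{g_2}=|\eta|_{g_1}$. So the quadratic forms $F^*g_2$ and $g_1$ agree on the open set $U$, and therefore on all of $T_xM_1$.

Hence $F^*g_2=g_1$. Both manifolds have the dimension of $\cR$, so $F$ is a local isometry. Being bijective, it is an isometry.
\end{proof}

We close by noting that two of the refinements in \cite{Ylinen} follow from the same argument.

\begin{remark}
The isometry $F$ also extends $\Phi$. Indeed, let $h\in C_0^\infty(\cS_1)$. By \eqref{same_W}, and because $F$ is an isometry extending $\Psi$, the wave $W_2(t)(\Phi_*h-F_*h)$ vanishes on $\cR_2$ for all $t$. Lemma \ref{arrival} gives $\Phi_*h=F_*h$. As $h$ is arbitrary, $F=\Phi$ on $\cS_1$.
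\end{remark}

\begin{remark}
For $\phi\in E_\omega$, the constant $C_0$ in \eqref{C} may be replaced by $Ce^{C\omega^\alpha}$ with $0<\alpha<1$. The proof of Proposition \ref{transfer} then applies to every $v$ with $\sum_\omega e^{4C\omega^\alpha}\|P^1_\omega v\|^2<\infty$, and Lemma \ref{above} needs just one non-zero such $v$ supported in each ball $B(x,\varepsilon)$. To obtain it we use a time mollifier, as in \cite{Ylinen}. Fix $\beta\in(\alpha,1)$, and take an even Gevrey function $\rho\in C_0^\infty((-\varepsilon/3,\varepsilon/3))$ with $\widehat\rho(0)=1$ and $\widehat\rho(\omega)=O(e^{-|\omega|^\beta})$. Put
\begin{equation*}
v=\int_{\mathbb R}\rho(t)W_1(t)1_{B(x,\varepsilon/3)}\,dt=\sum_\omega\widehat\rho(\omega)P^1_\omega1_{B(x,\varepsilon/3)}.
\end{equation*}
This function has the required decay. It is supported in $B(x,\varepsilon)$ by \eqref{speed}, and it is non-zero since $P^1_0v\ne0$.
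\end{remark}

\end{document}
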